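\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Dif}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EB}{\mathbb{E}}
\newcommand{\EP}{\widehat{\mathbb{E}}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Tightness for the $(2+1)$-dimensional KPZ equation]{A short proof of tightness for the $(2+1)$-dimensional KPZ equation}
\author{Claude}
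\date{Autonomous unpublished manuscript}
\keywords{KPZ equation, directed polymer, Cameron--Martin theorem, tightness}
\subjclass[2020]{60H15, 60K37, 35R60}

\begin{abstract}
Consider the $(2+1)$-dimensional KPZ equation on the torus, with the noise mollified at scale $\eps$ and the nonlinearity damped by $|\log\eps|^{-1/2}$. Chatterjee and Dunlap proved that, at small coupling, the centered solutions have subsequential limits as $\eps\to0$, and that these limits differ from the solution of the linear equation. We give a short, self-contained proof of both facts, valid for every coupling constant below the critical value $2\pi$. The main observation is that the Cameron--Martin shift generated by a pair of polymer paths can only increase the partition function. This reduces tightness to a single estimate for two independent Brownian motions, with no perturbative expansion of the polymer measure and no separation of time scales.
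\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This note concerns the KPZ equation \cite{KPZ86}
\[
\partial_t h=\nu\Delta h+\frac{\lambda}{2}|\nabla h|^2+\sqrt{D}\,\dot W
\]
on the torus $\T^2=\R^2/\Z^2$, where $\nu,\lambda,D>0$ and $\dot W$ is a space-time white noise. We write $\E$ for expectation over the noise. Unmarked integrals and convolutions are over $\T^2$.

The equation is ill-posed, and we regularize it as Chatterjee and Dunlap do in \cite{CD20}. Fix a smooth even function $\rho\ge0$ of integral one, supported in $(-\frac12,\frac12)^2$. For $\eps\in(0,1)$, regard $\rho^\eps=\eps^{-2}\rho(\cdot/\eps)$ as a function on $\T^2$ and put $W^\eps=\rho^\eps*W$. Let $\widetilde h^\eps$ be the Cole--Hopf solution of
\begin{equation}\label{eq:kpz}
\partial_t\widetilde h^\eps=\nu\Delta\widetilde h^\eps+\frac{\lambda}{2|\log\eps|^{1/2}}|\nabla\widetilde h^\eps|^2+\sqrt D\,\dot W^\eps,\qquad \widetilde h^\eps(0,\cdot)=0.
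\end{equation}
Define the centered solution and the effective coupling constant by
\[
h^\eps=\widetilde h^\eps-\E\widetilde h^\eps,\qquad \theta=\frac{\lambda^2D}{(2\nu)^3}.
\]

\begin{thm}\label{thm:main}
Suppose that $\theta<2\pi$. Every sequence $\eps_n\downarrow0$ has a subsequence along which $h^\eps$ converges in law in $\mathcal D'(\R_{>0}\times\T^2)$. For each $t>0$, the same is true of $h^\eps(t,\cdot)$ in $\mathcal D'(\T^2)$.
\end{thm}

A stronger statement, giving tightness in Sobolev and H\"older spaces of negative order, is Theorem~\ref{thm:quant} below.

The second result says that the nonlinearity survives in the limit. Let $v$ solve $\partial_tv=\nu\Delta v+\sqrt D\,\dot W$ with $v(0,\cdot)=0$. Then $\int v(t,x)\,\dif x$ is a centered Gaussian variable of variance $Dt$.

\begin{thm}\label{thm:nontrivial}
Suppose that $\theta<2\pi$ and $t>0$, and let $h_t$ be a subsequential limit in law of $h^\eps(t,\cdot)$ as $\eps\to0$. Then $\int h_t(x)\,\dif x$ has mean zero, and
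\[
Dt<\Var\int h_t(x)\,\dif x<\infty .
\]
In particular, it is non-degenerate and its law is not that of $\int v(t,x)\,\dif x$.
\end{thm}

\begin{rem}
Theorems~\ref{thm:main}, \ref{thm:nontrivial} and~\ref{thm:quant} contain Theorems~1.1, 1.7 and~4.4 of \cite{CD20}, which are proved there for $\theta$ below an unspecified small constant. (That hypothesis is not repeated in the statement of their Theorem~1.7, but its proof relies on it.) We use no result of \cite{CD20}.
\end{rem}

\subsection{Comparison with the literature}
Like \cite{CD20}, we start from the Gaussian Poincar\'e inequality, which reduces tightness to a bound on the mean intersection time of two polymer paths. In \cite{CD20} this bound comes from an infinite hierarchy of differential inequalities in $\theta$, involving six paths at each level, which is summed as a Taylor-like series. The idea of detecting the nonlinearity in the second Wiener chaos is also theirs. They carry it out by applying the hierarchy to individual Fourier coefficients.

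Caravenna, Sun and Zygouras \cite{CSZ20}, for $\theta<2\pi$, and Gu \cite{Gu20}, for small $\theta$, later proved on $\R^2$ that the limit exists and solves an additive stochastic heat equation with enhanced noise. See \cite{NN23} for other initial data and \cite{CSZ17} for the threshold $2\pi$. These works identify the limit, which we do not attempt. Their proofs linearize the logarithm by splitting off an initial time layer. They then use chaos expansions and hypercontractivity \cite{CSZ20}, or the Clark--Ocone formula and high moments \cite{Gu20}. The critical window has recently been treated for discrete polymers, by a multiscale argument, in \cite{BCC26}.

The closest predecessor of our key estimate is \cite[Lemma~3.1]{Gu20}, which comes from \cite{DGRZ20}. Using negative moments and H\"older's inequality, it bounds the mean polymer expectation of a functional by its $L^q$ norm under Wiener measure, for $q>1$ and small coupling. For the intersection time this loses a power of $|\log\eps|$, and Gu remarks that losses of this kind prevent a direct use of the Poincar\'e inequality. Proposition~\ref{prop:shift} replaces H\"older's inequality by monotonicity and has no such loss.

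The ingredients themselves are known. Viewing a Gibbs weight as a change of measure for the environment is the size-biasing method (see \cite{Bir04}). Our monotonicity step is an instance of the positive correlation of increasing functions of Gaussian variables \cite{Pit82}. Negative moments of partition functions have been derived from convexity and concentration, following Talagrand, in \cite{CH02,HL22,CSZ20}, and Liu and Xie \cite{LX26} recently obtained sharp bounds from a Gaussian convexity theorem. The one negative moment that we need is bounded directly by Maurey's infimum convolution argument \cite{Mau91}, applied to a convex function in the spirit of Bobkov and G\"otze \cite{BG99}. The Brownian estimate is Khas'minskii's argument \cite{Kha59}.

\subsection{Proof strategy}
Up to centering and scaling, $h^\eps(t,x)$ equals $\log Z_x$, where $Z_x$ is the partition function of a directed polymer started at $x$. The obstacle to estimating the intersection time of two polymer paths is the random normalization $1/(Z_xZ_y)$ of their law. We treat the Gibbs weight of the two paths as a change of measure for the noise. It shifts the noise by a nonnegative function, so it can only decrease $1/(Z_xZ_y)$. The normalization therefore comes out as the constant $\E Z_0^{-2}$. What remains is an expectation over two free Brownian motions, which is bounded by a geometric series. Since $\log Z_0$ is a convex function of the noise, the same expectation also controls $\E Z_0^{-2}$.

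For Theorem~\ref{thm:nontrivial}, we write down one element of the second Wiener chaos whose correlation with $\int h^\eps(t,x)\,\dif x$ stays away from zero. The variable $\int v(t,x)\,\dif x$, by contrast, lies in the first chaos.

\subsection{Organization of the paper}
Sections~\ref{sec:scaling}--\ref{sec:prelim} fix notation and collect standard facts. The main argument is in Section~\ref{sec:shift}. From it we deduce tightness in Section~\ref{sec:tight} and Theorem~\ref{thm:nontrivial} in Section~\ref{sec:nontrivial}. Three routine lemmas are proved in Section~\ref{sec:tech}.

\section{Reduction to one parameter}\label{sec:scaling}

Put
\[
\beta=(\theta/|\log\eps|)^{1/2}.
\]
The process $\sqrt{2\nu}\,W(t/2\nu)$ has the same law as $W$. Substitution in \eqref{eq:kpz} shows that $\sqrt{2\nu/D}\,\widetilde h^\eps(t/2\nu,x)$ solves, with this new noise,
\[
\partial_t\widetilde h^\eps=\tfrac12\Delta\widetilde h^\eps+\tfrac{\beta}{2}|\nabla\widetilde h^\eps|^2+\dot W^\eps .
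\]
Our theorems are invariant under this change of variables, so we may assume that $\nu=\frac12$, $D=1$ and $\lambda=\sqrt\theta$.

From now on $\theta<2\pi$ and $T\ge1$ are fixed, and $t\in(0,T]$. The positive constants $C$ and $c$, and the threshold implicit in the words ``for small $\eps$'', may depend on $\rho$, $\theta$ and $T$. In Sections~\ref{sec:nontrivial} and~\ref{sec:gamma} they may also depend on $t$.

\section{The Feynman--Kac formula}\label{sec:FK}

Let $\mathcal H=L^2([0,t]\times\T^2)$, with inner product $\langle\cdot,\cdot\rangle$. For $a\in\mathcal H$, let $W(a)$ be the Wiener integral of $a$, and put $\sE(a)=\exp\{W(a)-\frac12\|a\|^2\}$. Then
\begin{equation}\label{eq:product}
\E\,\sE(a)=1,\qquad \sE(a)\sE(b)=\e^{\langle a,b\rangle}\sE(a+b).
\end{equation}
To a continuous path $X:[0,t]\to\T^2$ we attach the \emph{nonnegative} function
\[
a_X(s,y)=\beta\rho^\eps(X_{t-s}-y).
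\]
With $R^\eps=\rho^\eps*\rho^\eps$, we have
\[
\langle a_X,a_Y\rangle=\beta^2\sI[X,Y],\qquad\text{where}\quad \sI[X,Y]=\int_0^tR^\eps(X_s-Y_s)\,\dif s .
\]
Let $\EB_x$ denote expectation over a Brownian motion on $\T^2$ started at $x$. Let $\EB_{x,y}$ denote expectation over two independent ones, started at $x$ and $y$, and write $\sI$ for their intersection time.

By It\^o's formula, $u=\exp\{\beta\widetilde h^\eps-\frac12\beta^2R^\eps(0)t\}$ solves $\partial_tu=\frac12\Delta u+\beta u\dot W^\eps$ with $u(0,\cdot)=1$. The Feynman--Kac formula for this equation \cite{BC95} reads $u(t,x)=Z_x$, where $Z_x=\EB_x\,\sE(a_X)$. Hence
\begin{equation}\label{eq:FK}
h^\eps(t,x)=\beta^{-1}(\log Z_x-\E\log Z_x).
\end{equation}
The law of $Z_x$ does not depend on $x$. The polymer expectations of functionals of one and of two paths are
\[
\EP_xQ=\frac{\EB_x\bigl(Q[X]\sE(a_X)\bigr)}{Z_x},\qquad
\EP_{x,y}Q=\frac{\EB_{x,y}\bigl(Q[X,Y]\sE(a_X)\sE(a_Y)\bigr)}{Z_xZ_y}.
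\]

\section{A criterion for tightness}\label{sec:criterion}

Let $H^s$ denote the usual $L^2$-Sobolev spaces, on $\T^2$ or on $\R\times\T^2$. We also recall the H\"older spaces used in \cite{CD20}. For $\alpha<0$, let $\eta$ range over functions supported in the ball of radius $\frac12$ whose $\mathcal C^{-\lfloor\alpha\rfloor}$ norm is at most one. For $\ell\in(0,1)$, let $\eta^\ell$ range over the translates of
\[
\ell^{-2}\eta(x/\ell)\ \text{ on }\T^2,\qquad\text{or of}\qquad \ell^{-4}\eta(t/\ell^2,x/\ell)\ \text{ on }\R\times\T^2 .
\]
The spaces $\mathcal C^\alpha(\T^2)$ and $\mathcal C^\alpha_{\mathfrak s}(\R\times\T^2)$ are the completions of the smooth compactly supported functions under the norm $\sup\ell^{-\alpha}|f(\eta^\ell)|$. The local spaces on $\R_{>0}\times\T^2$ carry the seminorms $f\mapsto\|\chi f\|$, for $\chi\in\mathcal C_c^\infty(\R_{>0}\times\T^2)$.

Write $p_r$ for the transition density of Brownian motion on $\T^2$. The following lemma is proved in Section~\ref{sec:critproof}.

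\begin{lem}\label{lem:criterion}
Let $(f^\eps)$ be a family of jointly measurable random functions on $\R_{>0}\times\T^2$. Suppose that for every $T$ there is a $C$ such that
\begin{equation}\label{eq:criterion}
\E\|p_r*f^\eps(t,\cdot)\|_{L^2}^2\le C(1+|\log r|)
\end{equation}
for all $\eps$, all $t\le T$ and all $r\in(0,1]$. Then, for all $\delta>0$ and $t>0$:
\begin{enumerate}
\item $(f^\eps(t,\cdot))$ is tight in $H^{-\delta}(\T^2)$ and in $\mathcal C^{-1-\delta}(\T^2)$;
\item $(f^\eps)$ is tight in $H^{-\delta}_{\mathrm{loc}}(\R_{>0}\times\T^2)$ and in $\mathcal C^{-2-\delta}_{\mathfrak s;\mathrm{loc}}(\R_{>0}\times\T^2)$.
\end{enumerate}
\end{lem}

These spaces are Polish and embed continuously in $\mathcal D'$. By Prokhorov's theorem, the next result therefore implies Theorem~\ref{thm:main}.

\begin{thm}\label{thm:quant}
If $\theta<2\pi$, then the family $(h^\eps)_{0<\eps<1}$ satisfies \eqref{eq:criterion}. It is thus tight in all the senses of Lemma~\ref{lem:criterion}.
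\end{thm}

\section{Gaussian tools}\label{sec:gauss}

We use five classical facts. For the first four see \cite{Jan97,Nua06,NPR09}, and for the last see \cite{Gar02}. We write $\Dif$ for the Malliavin derivative and $\Dif_aF=\langle\Dif F,a\rangle$.

\begin{enumerate}
\item[(G1)] \emph{Cameron--Martin theorem.} Let $b\in\mathcal H$. Under the probability measure with density $\sE(b)$, the process $(W(a))_{a\in\mathcal H}$ has the law that $(W(a)+\langle a,b\rangle)_{a\in\mathcal H}$ has under the original measure.
\item[(G2)] \emph{Poincar\'e inequality.} If $F\in\mathbb D^{1,2}$, then $\Var F\le\E\|\Dif F\|^2$.
\item[(G3)] \emph{Integration by parts.} If $F\in\mathbb D^{2,2}$ and $a\in\mathcal H$, then
\[
\E[W(a)F]=\E\,\Dif_aF,\qquad \E[(W(a)^2-\|a\|^2)F]=\E\,\Dif_a\Dif_aF .
\]
\item[(G4)] \emph{Hypercontractivity.} If $G$ is in the second Wiener chaos, then $\|G\|_{L^4}\le3\|G\|_{L^2}$.
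\item[(G5)] \emph{Pr\'ekopa--Leindler inequality.} If $f_1,f_2,f_3\ge0$ are measurable on $\R^n$ and $\sqrt{f_1(w')f_2(w)}\le f_3(\frac{w+w'}2)$ for all $w,w'$, then $\int_{\R^n}f_1\int_{\R^n}f_2\le(\int_{\R^n}f_3)^2$.
\end{enumerate}
Facts (G3) and (G4) are needed only for Theorem~\ref{thm:nontrivial}.

\section{Preliminary computations}\label{sec:prelim}

\subsection{Derivatives}
For fixed $\eps$, the norm $\|a_X\|$ does not depend on the path. By Jensen's inequality, $Z_x$ then has finite moments of all positive and negative orders. This justifies differentiating under $\EB_x$ and using the chain rule. Since $\Dif\sE(a)=\sE(a)a$, we find that $\log Z_x\in\mathbb D^{2,2}$, with
\begin{align}
\Dif\log Z_x&=\EP_x\,a_X,\label{eq:D1}\\
\Dif_a\Dif_a\log Z_x&=\EP_x\langle a_X,a\rangle^2-\EP_{x,x}\bigl(\langle a_X,a\rangle\langle a_{X'},a\rangle\bigr).\label{eq:D2}
\end{align}

\subsection{Brownian motion intersections}
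The heat kernel satisfies
\begin{equation}\label{eq:heat}
p_r(x)\le p_r(0)\le\frac1{2\pi r}+C\qquad(r>0).
\end{equation}
The function $R^\eps$ is an even probability density bounded by $C\eps^{-2}$. Thus $R^\eps*p_r\le\min\{C\eps^{-2},p_r(0)\}$, and splitting the integral at $r=\eps^2$ gives
\begin{equation}\label{eq:green}
\int_0^{2T}\|R^\eps*p_r\|_{L^\infty}\,\dif r\le\frac{|\log\eps|}{\pi}+C .
\end{equation}
The mean intersection time of two Brownian motions is $\EB_{x,y}\sI=K(x-y)$, where
\[
K=\int_0^tR^\eps*p_{2s}\,\dif s .
\]
The next lemma, proved in Section~\ref{sec:khas}, is where we use $\theta<2\pi$.

\begin{lem}\label{lem:khas}
For small $\eps$ and all $x,y\in\T^2$,
\begin{equation}\label{eq:khas}
\EB_{x,y}\bigl(\sI\e^{\beta^2\sI}\bigr)\le CK(x-y).
\end{equation}
Moreover,
\begin{equation}\label{eq:second}
\EB_{x,x}\bigl(\beta^2\sI\e^{\beta^2\sI}\bigr)\le C\qquad\text{and}\qquad \E Z_x^2\le C .
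\end{equation}
\end{lem}

\section{Cameron--Martin bound}\label{sec:shift}

\begin{prop}\label{prop:shift}
For every measurable functional $Q\ge0$ of two paths,
\[
\E\,\EP_{x,y}Q\le\E[Z_0^{-2}]\;\EB_{x,y}\bigl(Q\,\e^{\beta^2\sI}\bigr).
\]
\end{prop}

\begin{proof}
By Tonelli's theorem and \eqref{eq:product},
\[
\E\,\EP_{x,y}Q=\EB_{x,y}\biggl(Q[X,Y]\,\e^{\beta^2\sI[X,Y]}\;\E\,\frac{\sE(a_X+a_Y)}{Z_xZ_y}\biggr).
\]
Fix $X$ and $Y$, and put $b=a_X+a_Y$. By (G1), the inner expectation equals $\E[(Z_x^bZ_y^b)^{-1}]$, where
\[
Z_z^b=\EB_z\bigl(\sE(a_{X'})\,\e^{\langle a_{X'},b\rangle}\bigr)
\]
and $\EB_z$ acts on a new path $X'$. The functions $a_{X'}$ and $b$ are nonnegative, so $Z_z^b\ge Z_z$. The inner expectation is therefore at most $\E[(Z_xZ_y)^{-1}]$, which is at most $\E Z_0^{-2}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:negative}
We have $\E Z_0^{-2}\le\exp\bigl\{4\,\EB_{0,0}\bigl(\beta^2\sI\e^{\beta^2\sI}\bigr)\bigr\}$.
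\end{lem}

\begin{proof}
Let $(e_j)$ be an orthonormal basis of $\mathcal H$. Fix $n$, and define
\[
\alpha_X=(\langle a_X,e_j\rangle)_{j\le n},\qquad z_n(w)=\EB_0\exp\{w\cdot\alpha_X-\tfrac12|\alpha_X|^2\}\quad(w\in\R^n).
\]
The function $F=\log z_n$ is smooth, and it is convex by H\"older's inequality. Hence, for all $w,w'\in\R^n$,
\begin{equation}\label{eq:convex}
F(w)-F(w')\le\nabla F(w)\cdot(w-w')\le2|\nabla F(w)|^2+\tfrac18|w-w'|^2 .
\end{equation}
The standard Gaussian density $\gamma$ on $\R^n$ satisfies
\[
\sqrt{\gamma(w)\gamma(w')}=\e^{-|w-w'|^2/8}\,\gamma\bigl(\tfrac{w+w'}2\bigr).
\]
So \eqref{eq:convex} is exactly the hypothesis of (G5) for
\[
f_1=z_n^{-2}\gamma,\qquad f_2=z_n^2\,\e^{-4|\nabla F|^2}\gamma,\qquad f_3=\gamma .
\]
Writing $E_\gamma$ for integration against $\gamma$, we obtain
\[
E_\gamma[z_n^{-2}]\;E_\gamma\bigl[z_n^2\,\e^{-4|\nabla F|^2}\bigr]\le1 .
\]
Let $M=E_\gamma z_n^2$, and note that $M\ge(E_\gamma z_n)^2=1$. Since $z_n\nabla F=\nabla z_n$, Jensen's inequality for the probability density $z_n^2\gamma/M$ bounds the second factor from below by
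\[
M\exp\{-4E_\gamma|\nabla z_n|^2/M\}\ge\exp\{-4E_\gamma|\nabla z_n|^2\}.
\]
Therefore
\[
E_\gamma[z_n^{-2}]\le\exp\{4E_\gamma|\nabla z_n|^2\}=\exp\bigl\{4\,\EB_{0,0}\bigl(\alpha_X\cdot\alpha_Y\,\e^{\alpha_X\cdot\alpha_Y}\bigr)\bigr\}.
\]
Now let $n\to\infty$. On the right, $\alpha_X\cdot\alpha_Y\to\beta^2\sI[X,Y]$ boundedly. On the left, $z_n(W(e_1),\dots,W(e_n))$ is the conditional expectation of $Z_0$ given $W(e_1),\dots,W(e_n)$, so it converges to $Z_0$ almost surely. Fatou's lemma finishes the proof.
\end{proof}

Combining these two statements with \eqref{eq:second} gives the following.

\begin{cor}\label{cor:compare}
For small $\eps$, all $x,y\in\T^2$ and all measurable $Q\ge0$,
\[
\E\,\EP_{x,y}Q\le C\,\EB_{x,y}\bigl(Q\,\e^{\beta^2\sI}\bigr).
\]
\end{cor}

\section{Proof of tightness}\label{sec:tight}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Let $\psi$ be a bounded probability density on $\T^2$. By \eqref{eq:FK}, (G2) and \eqref{eq:D1},
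\begin{align*}
\E\Bigl(\int\psi(x)h^\eps(t,x)\,\dif x\Bigr)^2&\le\beta^{-2}\,\E\Bigl\|\int\psi(x)\,\EP_x\,a_X\,\dif x\Bigr\|^2\\
&=\iint\psi(x)\psi(y)\,\E\,\EP_{x,y}\sI\,\dif x\,\dif y .
\end{align*}
If $\eps$ is not small, then $\sI\le CT\eps^{-2}$ is bounded by a constant, and \eqref{eq:criterion} follows. If $\eps$ is small, then Corollary~\ref{cor:compare} and \eqref{eq:khas} give
\begin{equation}\label{eq:var}
\E\Bigl(\int\psi(x)h^\eps(t,x)\,\dif x\Bigr)^2\le C\iint\psi(x)\psi(y)K(x-y)\,\dif x\,\dif y .
\end{equation}
Take $\psi=p_r(x_0-\cdot)$. By \eqref{eq:heat}, the double integral is
\[
\int_0^t(R^\eps*p_{2r+2s})(0)\,\dif s\le\int_0^Tp_{2r+2s}(0)\,\dif s\le C(1+|\log r|).
\]
Integrating over $x_0\in\T^2$ yields \eqref{eq:criterion}.
\end{proof}

\section{Non-vanishing effect of the nonlinearity}\label{sec:nontrivial}

Fix $t>0$. Let $\EB_{\mathrm u}$ denote expectation over a Brownian motion $Y$ whose starting point is uniform on $\T^2$. Define
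\[
A^\eps=\int h^\eps(t,x)\,\dif x,\qquad N=W(1),\qquad G^\eps=\beta^{-1}\EB_{\mathrm u}\bigl(W(a_Y)^2-\|a_Y\|^2\bigr).
\]
Here $N=\int v(t,x)\,\dif x$, and $G^\eps$ belongs to the second Wiener chaos. The correlation of $A^\eps$ with $G^\eps$ will be expressed through the kernel
\[
\Gamma[X,X']=\beta^2\,\EB_{\mathrm u}\bigl(\sI[X,Y]\,\sI[X',Y]\bigr).
\]
The following heat kernel computation is carried out in Section~\ref{sec:gamma}.

\begin{lem}\label{lem:gamma}
For small $\eps$, we have $0\le\Gamma\le C$ on all pairs of paths. Moreover, for all $x$,
\[
\EB_x\Gamma[X,X]\ge c,\qquad \EB_{x,x}\Gamma[X,X']\le C\beta^2 .
\]
\end{lem}

\begin{lem}\label{lem:corr}
For small $\eps$, we have $\|G^\eps\|_{L^4}\le C$ and $\E[A^\eps G^\eps]\ge c$.
\end{lem}

\begin{proof}
Since $\E[(W(a)^2-\|a\|^2)(W(b)^2-\|b\|^2)]=2\langle a,b\rangle^2$, we have $\E(G^\eps)^2=2\,\EB_{\mathrm u}\Gamma[Y,Y]\le C$. The first claim follows from (G4).

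For the second, apply (G3) and \eqref{eq:D2} with $a=a_Y$ and average over $Y$. This gives
\begin{equation}\label{eq:corr}
\E[h^\eps(t,x)G^\eps]=\E\,\EP_x\Gamma[X,X]-\E\,\EP_{x,x}\Gamma[X,X'].
\end{equation}
By Lemma~\ref{lem:gamma}, the Cauchy--Schwarz inequality and \eqref{eq:second},
\[
c\le\EB_x\Gamma[X,X]=\E\bigl[Z_x\,\EP_x\Gamma[X,X]\bigr]\le C\bigl(\E\,\EP_x\Gamma[X,X]\bigr)^{1/2},
\]
where the last step also uses $0\le\Gamma\le C$. So the first term on the right of \eqref{eq:corr} is bounded below by a positive constant.

For the other term, use Corollary~\ref{cor:compare} and split according to whether $\beta^2\sI\le L$. By Lemma~\ref{lem:gamma} and \eqref{eq:second}, for every $L>0$,
\[
\E\,\EP_{x,x}\Gamma\le C\e^L\,\EB_{x,x}\Gamma+\frac CL\,\EB_{x,x}\bigl(\beta^2\sI\e^{\beta^2\sI}\bigr)\le C\e^L\beta^2+\frac CL .
\]
Hence this term tends to zero as $\eps\to0$, uniformly in $x$. Integrating \eqref{eq:corr} over $x$ proves the claim.
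\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
We have $\E A^\eps=0$, and $\E[NG^\eps]=0$ because distinct chaoses are orthogonal. Since $\langle a_X,1\rangle=\beta t$ for every path, (G3) and \eqref{eq:D1} give $\E[A^\eps N]=t=\E N^2$.

By \eqref{eq:var} with $\psi=1$, the variables $A^\eps$ are bounded in $L^2$ for small $\eps$. The variables $N$ and $G^\eps$ are bounded in $L^4$. Along a further subsequence, $(A^\eps,N,G^\eps)$ therefore converges in law to a square integrable triple $(A,N,G)$, in which $A$ has the law of $\int h_t(x)\,\dif x$. The variables $A^\eps$, $A^\eps N$, $A^\eps G^\eps$ and $NG^\eps$ are bounded in $L^{4/3}$, so their expectations pass to the limit. With Lemma~\ref{lem:corr} we get
\[
\E A=0,\qquad \E[(A-N)N]=0,\qquad \E[(A-N)G]\ge c>0 .
\]
The last relation shows that $A-N$ is not almost surely zero. The first two then give $\Var A=t+\E(A-N)^2>t$.
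\end{proof}

\section{Technical proofs}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:criterion}}\label{sec:critproof}
Let $\sigma\in(0,1]$; constants may depend on $\sigma$. Restricting the integral to $r\le(1+|k|^2)^{-1}$ shows that
\[
\int_0^1r^{\sigma-1}\e^{-4\pi^2|k|^2r}\,\dif r\ge c(1+|k|^2)^{-\sigma}\qquad(k\in\Z^2).
\]
By Plancherel's theorem and \eqref{eq:criterion}, for $t\le T$,
\[
\E\|f^\eps(t,\cdot)\|_{H^{-\sigma}}^2\le C\int_0^1r^{\sigma-1}\,\E\|p_r*f^\eps(t,\cdot)\|_{L^2}^2\,\dif r\le C .
\]
For $n\ge1$, choose $\chi_n\in\mathcal C_c^\infty(\R_{>0})$ equal to one on $[1/n,n]$. The norm of $H^{-\sigma}(\R\times\T^2)$ is dominated by that of $L^2(\R;H^{-\sigma}(\T^2))$. Integrating the last bound in time therefore gives
\[
\sup_\eps\E\|\chi_nf^\eps\|^2_{H^{-\sigma}(\R\times\T^2)}<\infty\qquad\text{for each }n .
\]
For $\sigma<\delta$, a bounded subset of $H^{-\sigma}$ with supports in a fixed compact set is relatively compact in $H^{-\delta}$, by Rellich's theorem. Markov's inequality, together with a union bound and a diagonal argument over $n$, now gives both Sobolev statements.

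For the H\"older statements, note that on $\T^2$ the test functions satisfy $\|\eta^\ell\|_{L^2}\le C\ell^{-1}$ and $\|\eta^\ell\|_{H^1}\le C\ell^{-2}$. On $\R\times\T^2$ the corresponding bounds are $C\ell^{-2}$ and $C\ell^{-4}$. By interpolation, $\|\eta^\ell\|_{H^\sigma}$ is at most $C\ell^{-1-\sigma}$ in the first case and $C\ell^{-2-2\sigma}$ in the second. By duality and the density of smooth functions, there are continuous embeddings
\[
H^{-\sigma}(\T^2)\subset\mathcal C^{-1-\delta}(\T^2),\qquad H^{-\sigma}(\R\times\T^2)\subset\mathcal C_{\mathfrak s}^{-2-\delta}(\R\times\T^2)
\]
whenever $2\sigma\le\delta$. Tightness is preserved by continuous maps.\qed

\subsection{Proof of Lemma~\ref{lem:khas}}\label{sec:khas}
Let $m=\sup K$. By \eqref{eq:green}, $\beta^2m\le\theta/2\pi+C\beta^2$, which is at most $1-c$ for small $\eps$. For $n\ge0$,
\[
\EB_{x,y}\sI^{n+1}=(n+1)!\int_{0<s_0<\dots<s_n<t}\EB_{x,y}\prod_{i=0}^nR^\eps(X_{s_i}-Y_{s_i})\,\dif s_0\cdots\dif s_n .
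\]
Integrate out $s_n,\dots,s_1$ in turn, using the Markov property of $X-Y$ at the preceding time. Each step contributes a factor of at most $m$, and the remaining integral over $s_0$ equals $K(x-y)$. Hence
\[
\EB_{x,y}\bigl(\sI\e^{\beta^2\sI}\bigr)\le K(x-y)\sum_{n\ge0}(n+1)(\beta^2m)^n=\frac{K(x-y)}{(1-\beta^2m)^2}.
\]
This proves \eqref{eq:khas} and, since $\beta^2K\le1$, the first bound in \eqref{eq:second}. The second bound follows from the first, because $\E Z_x^2=\EB_{x,x}\e^{\beta^2\sI}$ by \eqref{eq:product} and $\e^s\le1+s\e^s$.\qed

\subsection{Proof of Lemma~\ref{lem:gamma}}\label{sec:gamma}
Put $q_r=R^\eps*R^\eps*p_r$. Under $\EB_{\mathrm u}$, the pair $(Y_s,Y_{s'})$ has density $p_{|s-s'|}(y-y')$. Therefore
\[
\Gamma[X,X']=\beta^2\int_0^t\!\int_0^tq_{|s-s'|}(X_s-X'_{s'})\,\dif s\,\dif s' .
\]
Since $0\le q_r\le\|R^\eps*p_r\|_{L^\infty}$, the bound $0\le\Gamma\le C$ follows from \eqref{eq:green}.

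The probability density $R^\eps*R^\eps$ is supported within distance $3\eps$ of the origin, so $q_r(0)\ge\e^{-9/2}/(2\pi r)$ for $r\ge\eps^2$. As $X_s-X_{s'}$ has density $p_{|s-s'|}$, we get, for small $\eps$,
\[
\EB_x\Gamma[X,X]=2\beta^2\int_0^t(t-r)\,q_{2r}(0)\,\dif r\ge c\beta^2\int_{\eps^2}^{t/2}\frac{\dif r}{r}\ge c .
\]
Finally, for independent paths started at the same point, $X_s-X'_{s'}$ has density $p_{s+s'}$. Since $|s-s'|+s+s'=2\max\{s,s'\}$, \eqref{eq:heat} gives
\[
\EB_{x,x}\Gamma[X,X']=\beta^2\int_0^t2s\,q_{2s}(0)\,\dif s\le\beta^2\int_0^t2s\,p_{2s}(0)\,\dif s\le C\beta^2 .
\]
This completes the proof.\qed

\end{document}
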